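\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Totally geodesic submanifolds via Jacobi operators]{Totally geodesic submanifolds in products of\\ rank one symmetric spaces via Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

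\begin{abstract}
We give a short proof of Rodr\'iguez-V\'azquez's classification of the totally geodesic submanifolds of a product of rank one symmetric spaces. The proof reduces to linear algebra in one tangent space, and it works for every product of complete, simply connected manifolds of negative curvature. We also give a brief treatment of his examples with constant K\"ahler angle.
\end{abstract}

\maketitle

\section{Introduction}

The totally geodesic submanifolds of a symmetric space are determined by the curvature tensor at one point, yet they have been listed for few spaces. Wolf \cite{Wolf} found them in rank one, and Rodr\'iguez-V\'azquez \cite{RV} in products of any number of rank one spaces. The purpose of this article is to give an elementary proof of the latter classification.

The answer is expressed through \emph{adapted Young tableaux}, which were introduced in \cite{RV} and are recalled in Section~\ref{sect:rankone}. Write $\F\s H^n(c)$, $n\ge2$, for the hyperbolic space over $\F\in\{\R,\C,\mathbb H,\mathbb O\}$ with minimal sectional curvature $-c$, and omit $c$ when $c=1$. The following tableau $T$ is adapted to $\R\s H^3\times\C\s H^3\times\mathbb H\s H^2$:
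\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c}
\hline
\R\s H^3\subset\R\s H^3 & \multicolumn{1}{c|}{\R\s H^3(1/4)\subset\C\s H^3}\\
\hline
\C\s H^2\subset\mathbb H\s H^2 & \\
\cline{1-1}
\end{array}
\]
Each box selects a totally geodesic submanifold of one factor. The submanifolds in a row are homothetic, so their product contains a diagonal. Taking the product of these diagonals over all rows gives a submanifold $\Sigma_T$, which in this example is isometric to $\R\s H^3(1/5)\times\C\s H^2$.

\begin{theoremA}[{\cite[Theorem A]{RV}}]
Let $M_1,\dots,M_r$ be rank one symmetric spaces of non-compact type. The complete, connected, totally geodesic submanifolds of $M_1\times\dots\times M_r$ are exactly the products $\Sigma_0\times\Sigma_T$ such that, for some permutation $\sigma$ and some $k\in\{0,\dots,r\}$:
\begin{enumerate}[i)]
\item $\Sigma_T$ is a semisimple totally geodesic submanifold associated with a Young tableau $T$ adapted to $M_{\sigma(1)}\times\dots\times M_{\sigma(k)}$;
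\item $\Sigma_0$ is a flat totally geodesic submanifold of $M_{\sigma(k+1)}\times\dots\times M_{\sigma(r)}$.
\end{enumerate}
\end{theoremA}

Empty products are understood to be points. We allow $k=0$ in order to include the flat submanifolds.

Our proof rests on one observation. Let $X$ be tangent to a totally geodesic submanifold $\Sigma$, and let $X_j$ be its component in the $j$-th factor. The Jacobi operator of $X$ annihilates $X_j$ and commutes with the orthogonal projection onto $T_o\Sigma$. Hence it also annihilates the projection of $X_j$. Since the factors contain no flat planes, every component of this projection is parallel to the corresponding component of $X$. The rows of the tableau can be read off from this relation.

Let us compare this with earlier work. The proof in \cite{RV} starts from the de Rham decomposition of $\Sigma$. It studies each irreducible factor by means of its isotropy representation, the simplicity of its isometry algebra, Schur's lemma and an extension theorem for linear maps that preserve curvature. It then shows that distinct factors of $\Sigma$ occupy disjoint sets of factors of the ambient space. None of these tools is needed here. In fact we do not use that the $M_i$ are symmetric, and Theorem~A is a special case of Theorem~\ref{th:hadamard}, in which they are arbitrary complete, simply connected manifolds of negative curvature.

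For products of two real space forms, the classification was obtained by Mendon\c ca and Tojeiro \cite{MT} as a consequence of their work on parallel submanifolds. They use the tensors of Lira, Tojeiro and Vit\'orio \cite{LTV}, and our operators $A_i$ are of the same kind; see \cite{LR} for several factors. Closest in spirit to our argument is that of Chen, Liu and Yang \cite[Section 3]{CLY}, who treat two real space forms in a single tangent space, using the explicit formula for the curvature tensor. Hanson \cite{Hanson} uses holonomy to study totally geodesic submanifolds transverse to the factors in a product of two non-positively curved manifolds. Our passage from one tangent space to the whole submanifold by parallel transport is standard; compare \cite{Vilms,RV,Hanson}.

The second main result of \cite{RV} concerns Hermitian symmetric spaces.

\begin{theoremB}[{\cite[Theorem B]{RV}}]
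The constant K\"ahler angles of totally geodesic submanifolds of non-flat irreducible Hermitian symmetric spaces form a dense subset of $[0,\pi/2]$.
\end{theoremB}

For this theorem we keep the examples of \cite{RV} and only shorten their verification.

Section~\ref{sect:prelim} contains the standard facts that we use and the definition of a diagonal. Theorem~A is proved in Section~\ref{sect:rankone} and Theorem~B in Section~\ref{sect:kahler}.

\section{Totally geodesic submanifolds in Riemannian products}
\label{sect:prelim}

\subsection{Notation and standard facts}
Totally geodesic submanifolds are always complete and connected, and may be points. Let $M=M_1\times\dots\times M_r$ be a product of complete Riemannian manifolds, with curvature tensor $R$, and let $o=(o_1,\dots,o_r)\in M$. We write $X_i=\proj_iX$ for the component of $X\in T_oM$ in the subspace $T_{o_i}M_i$. For $I\subset\{1,\dots,r\}$ we put
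\[
M_I=\prod_{i\in I}M_i,\qquad U_I=\bigoplus_{i\in I}T_{o_i}M_i\subset T_oM.
\]
We use the following textbook facts (see \cite{Helgason,ONeill}).
\begin{enumerate}
\item[(F1)] Geodesics, parallel transport and curvature in $M$ are computed factor by factor. In particular, a product of submanifolds is totally geodesic if and only if each of them is.
\item[(F2)] If $\Sigma$ is totally geodesic, $o\in\Sigma$ and $V=T_o\Sigma$, then $\Sigma=\exp_oV$ and $R(V,V)V\subset V$. Parallel transport along curves in $\Sigma$ preserves $T\Sigma$.
\item[(F3)] (Cartan--Hadamard) The exponential map at any point of a complete, simply connected manifold of non-positive curvature is a diffeomorphism. It therefore maps linear subspaces onto closed embedded submanifolds.
\end{enumerate}

\subsection{Diagonal totally geodesic submanifolds}
A \emph{homothety} is a diffeomorphism that multiplies the metric by a positive constant. Let $I\neq\emptyset$, let $N$ be a Riemannian manifold with $\dim N\ge2$, and for each $i\in I$ let $f_i\colon N\to N_i$ be a homothety onto a totally geodesic submanifold $N_i\subset M_i$. We call
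\[
\{(f_i(p))_{i\in I}:p\in N\}\subset M_I
\]
a \emph{diagonal} of the family $(N_i)_{i\in I}$. It is homothetic to $N$. It is totally geodesic by (F1), because each $f_i$ maps geodesics to geodesics.

\section{Totally geodesic submanifolds in products of rank one spaces}
\label{sect:rankone}

Assume that no $M_i$ has a tangent plane of zero sectional curvature. Fix a subspace $V\subset T_oM$ with $R(V,V)V\subset V$, and let $P\colon T_oM\to V$ be the orthogonal projection. Define $A_i\colon V\to V$ by $A_iX=PX_i$, so that
\begin{equation}\label{eq:A}
\langle A_iX,Y\rangle=\langle X_i,Y_i\rangle\qquad\text{for all }X,Y\in V.
\end{equation}
Thus $A_i$ is self-adjoint and $\Ker A_i=\{X\in V:X_i=0\}$. Its image $E_i:=\im A_i$ is the orthogonal complement of $\Ker A_i$ in $V$, and $\dim E_i=\dim\proj_iV$.

\begin{lemma}\label{lemma:scalar}
If $\dim E_i\ge2$, then every $A_j$ acts on $E_i$ as a scalar.
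\end{lemma}

\begin{proof}
Let $X\in V$. The Jacobi operator $R(\,\cdot\,,X)X$ is self-adjoint and preserves $V$, so it commutes with $P$. It annihilates $X_j$ by (F1), hence also $Y:=PX_j=A_jX$. Taking $i$-th components gives $R(Y_i,X_i)X_i=0$. As $M_i$ has no flat planes, $X_i$ and $Y_i$ are linearly dependent. So, whenever $X_i\ne0$, there is a number $\lambda(X)$ with
\begin{equation}\label{eq:key}
(A_jX)_i=\lambda(X)\,X_i.
\end{equation}

The usual argument shows that $\lambda$ is constant. If $X,Z\in V$ and $X_i,Z_i$ are independent, then \eqref{eq:key} for $X$, $Z$ and $X+Z$ gives $\lambda(X)=\lambda(X+Z)=\lambda(Z)$. If $X_i,Z_i$ are non-zero and proportional, compare $X$ and $Z$ with a third vector of $V$ whose $i$-th component is independent of $X_i$. Such a vector exists because $\dim\proj_iV\ge2$.

The vectors with $X_i\ne0$ span $V$, so $(A_jX)_i=\lambda X_i$ for all $X\in V$. Applying $P$ we get $A_iA_j=\lambda A_i$, and taking adjoints, $A_jA_i=\lambda A_i$.
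\end{proof}

\begin{proposition}\label{prop:split}
There are decompositions $\{1,\dots,r\}=I_0\sqcup\dots\sqcup I_s$, with $I_0$ possibly empty, and $V=V_0\oplus\dots\oplus V_s$, with $V_a\subset U_{I_a}$, such that:
\begin{enumerate}[i)]
\item $\dim\proj_iV_0\le1$ for every $i\in I_0$;
\item if $a\ge1$, then $\dim V_a\ge2$, and for every $i\in I_a$ there is $\lambda_i>0$ such that $|X_i|^2=\lambda_i|X|^2$ for all $X\in V_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_s$ be the distinct subspaces of dimension at least two among $E_1,\dots,E_r$. Put $I_a=\{i:E_i=V_a\}$ for $a\geq 1$, and let $I_0$ consist of the remaining indices.

Fix $a\ge1$ and $i\in I_a$. By Lemma~\ref{lemma:scalar}, each $A_j$ acts on $V_a=E_i$ as a scalar. We claim that this scalar is non-zero if and only if $j\in I_a$. If $j\in I_a$, it is non-zero because the self-adjoint operator $A_j$ is injective on its image $V_a$. Conversely, if it is non-zero, then $E_i\subset E_j$. Hence $\dim E_j\ge2$, and by the lemma $A_i$ acts on $E_j$ as a scalar. This scalar is non-zero, as $A_i$ is injective on $E_i$. So $E_j\subset E_i$ as well, and $j\in I_a$.

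By \eqref{eq:A}, the claim gives both $V_a\subset U_{I_a}$ and ii). In particular, $V_1,\dots,V_s$ are mutually orthogonal. Let $V_0$ be the orthogonal complement of their sum in $V$. For $i\notin I_0$ we have $V_0\perp E_i$, that is, $V_0\subset\Ker A_i$. Thus $V_0\subset U_{I_0}$, and i) holds by the choice of $I_0$.
\end{proof}

It remains to apply the exponential map.

\begin{theorem}\label{th:hadamard}
Let $M_1,\dots,M_r$ be complete, simply connected Riemannian manifolds of negative sectional curvature. A submanifold $\Sigma$ of $M=M_1\times\dots\times M_r$ is totally geodesic if and only if
\[
\Sigma=\Sigma_0\times\Sigma_1\times\dots\times\Sigma_s\subset M_{I_0}\times M_{I_1}\times\dots\times M_{I_s}
\]
for some decomposition $\{1,\dots,r\}=I_0\sqcup\dots\sqcup I_s$, where $\Sigma_0$ is flat and totally geodesic, and $\Sigma_1,\dots,\Sigma_s$ are diagonals. In that case $\Sigma_0$ is an affine subspace of a product of points and geodesic lines.
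\end{theorem}

\begin{proof}
Such products are totally geodesic by (F1). Conversely, let $\Sigma$ be totally geodesic, choose $o\in\Sigma$, and apply Proposition~\ref{prop:split} to $V=T_o\Sigma$. By (F1)--(F3), $\Sigma=\exp_oV$ is the product of the submanifolds $\Sigma_a:=\exp V_a\subset M_{I_a}$, and each of these is totally geodesic.

By i), the exponential map identifies the Euclidean space $\bigoplus_{i\in I_0}\proj_iV_0$ isometrically with a product of points and geodesic lines. Under this identification $\Sigma_0$ is the subspace $V_0$, so it is flat.

Let $a\ge1$ and $i\in I_a$, and let $f_i\colon\Sigma_a\to M_i$ be the projection. On $V_a$ we have $f_i\circ\exp=\exp\circ\proj_i$, and $\proj_i$ is injective there by ii). By (F3), $f_i$ is a diffeomorphism onto the closed submanifold $N_i:=\exp(\proj_iV_a)$. Parallel transport along curves in $\Sigma_a$ preserves $T\Sigma_a$ and the length of each component of a vector. Hence $|X_i|^2=\lambda_i|X|^2$ holds on all of $T\Sigma_a$, and $f_i\colon\Sigma_a\to N_i$ is a homothety. The geodesics of $N_i$ are therefore the projections of those of $\Sigma_a$, and these projections are geodesics of $M_i$. So $N_i$ is totally geodesic. Since $(f_i)_{i\in I_a}$ is the inclusion of $\Sigma_a$ into $M_{I_a}$, we conclude that $\Sigma_a$ is a diagonal.
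\end{proof}

We now restate this in the language of \cite{RV}. Let the $M_i$ be rank one symmetric spaces of non-compact type. They are complete, simply connected and negatively curved. A totally geodesic $N_i\subset M_i$ with $\dim N_i\ge2$ has the same properties and is invariant under the geodesic symmetries at its points, so it is isometric to some $\F\s H^n(c)$. Wolf's list \cite{Wolf}, after dualizing, tells which of these spaces occur in a given $M_i$; the proof does not need it.

A \emph{Young tableau adapted to $M_I$} is a Young diagram with one box for each $i\in I$. The box of $i$ is labelled by a totally geodesic inclusion $N_i\subset M_i$ with $\dim N_i\ge2$, taken up to congruence, and the $N_i$ in each row are required to be mutually homothetic. A submanifold $\Sigma_T\subset M_I$ \emph{associated with} such a tableau $T$ is obtained by choosing representatives $N_i$ of the labels, choosing a diagonal of the $N_i$ in each row, and taking the product of these diagonals. It is a product of hyperbolic spaces, hence semisimple, and it is totally geodesic by (F1).

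\begin{remark}
In \cite[Proposition 3.12]{RV} the diagonal of a row is specified by its tangent space $\{\sum_i\varphi_iX:X\in\g p'\}$ at a base point. Here $\g g'=\g k'\oplus\g p'$ and $\g g_i'=\g k_i'\oplus\g p_i'$ are the Cartan decompositions of the isometry algebras of the first space $N$ in the row and of $N_i$, and $\varphi_i\colon\g g'\to\g g_i'$ is an isomorphism with $\varphi_i\g p'=\g p_i'$. This gives the same submanifolds as our definition, because the maps $\varphi_i|_{\g p'}$ are exactly the differentials of the homotheties $N\to N_i$ that respect base points. Indeed, such a homothety conjugates isometries to isometries and geodesic symmetries to geodesic symmetries, so it induces an isomorphism $\varphi_i$ extending its differential. Conversely, $\varphi_i$ maps $\g k'=[\g p',\g p']$ onto $\g k_i'$ and integrates to an isomorphism of adjoint groups. It thus induces an equivariant diffeomorphism $N\to N_i$, which is a homothety since both metrics are multiples of the Killing forms.
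\end{remark}

\begin{proof}[Proof of Theorem A]
Every product $\Sigma_0\times\Sigma_T$ is totally geodesic by (F1). Conversely, decompose a totally geodesic submanifold $\Sigma$ as in Theorem~\ref{th:hadamard}, with $|I_1|\ge\dots\ge|I_s|$. Let $T$ be the tableau whose $a$-th row carries the labels $N_i\subset M_i$, $i\in I_a$. Then $\Sigma_1\times\dots\times\Sigma_s$ is associated with $T$. Take $k=r-|I_0|$ and any permutation $\sigma$ that lists the elements of $I_0$ last.
\end{proof}

The tableau determines the isometry type of $\Sigma_T$, as in \cite[Corollary 3.11 and Proposition 3.12]{RV}.

\begin{corollary}
A diagonal of $\F\s H^n(c_1),\dots,\F\s H^n(c_m)$ is isometric to $\F\s H^n(c)$, where $1/c=1/c_1+\dots+1/c_m$.
\end{corollary}

\begin{proof}
Parametrize the diagonal by $N=\F\s H^n$, with metric $g$. Comparing minimal sectional curvatures shows that $f_i$ pulls back the metric of $\F\s H^n(c_i)$ to $g/c_i$. The induced metric is the sum of these pull-backs.
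\end{proof}

\begin{remark}
Proposition~\ref{prop:split} does not depend on the sign of the curvature. It therefore also describes the tangent spaces of totally geodesic submanifolds when some or all of the rank one factors are compact. Let $a\ge1$, $i\in I_a$, and let $X,Y\in V_a$ be orthonormal. Since $R(X,Y)Y\in V\cap U_{I_a}=V_a$, polarizing ii) gives $\sec(X_i,Y_i)=\sec(X,Y)/\lambda_i$. Hence the factors indexed by $I_a$ are all compact or all non-compact.
\end{remark}

\section{Totally geodesic submanifolds with constant K\"ahler angle}
\label{sect:kahler}

A submanifold of a K\"ahler manifold with complex structure $J$ has \emph{constant K\"ahler angle} $\varphi\in[0,\pi/2]$ if, for every tangent vector $v$, the tangential part of $Jv$ has length $|v|\cos\varphi$. The construction below is that of \cite[Section 4]{RV}, written without bases.

\begin{proof}[Proof of Theorem B]
Let $m\ge1$ and let $q\in[0,1]$ be rational. Write $q=(s-t)/(s+t)$ with integers $s\ge t\ge0$, and put $k=s+t\ge1$. Let $G$ be the Grassmannian of complex $k$-planes in $(\C^{m+1})^k$, a non-flat irreducible Hermitian symmetric space. Its tangent space at $L$ is $\Hom(L,L^\perp)$, with metric $\operatorname{Re}\tr(A^*B)$. We normalize the metric of $\C\s P^m$ in the same way.

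The map $(\C\s P^m)^k\to G$, $(\ell_1,\dots,\ell_k)\mapsto\ell_1\oplus\dots\oplus\ell_k$, is a holomorphic isometric embedding, since its differential assembles $k$ linear maps into a block diagonal one. Consider the torus $(\s U_1)^k$ acting by scalars on the $k$ summands. It fixes $L\in G$ exactly when $L$ is the sum of its intersections with the summands, so the image of our embedding is a connected component of its fixed point set. Components of the fixed point set of a group of isometries are totally geodesic \cite[Chapter II, Theorem 5.1]{Kobayashi}.

Complex conjugation is an antiholomorphic isometry of $\C\s P^m$. Hence the image of
\[
F\colon\C\s P^m\to G,\qquad F(\ell)=\ell^{\oplus s}\oplus\bar\ell^{\,\oplus t},
\]
is a diagonal in $(\C\s P^m)^k$, and so it is totally geodesic in $G$. Moreover,
\[
\langle F_*X,F_*Y\rangle=(s+t)\langle X,Y\rangle,\qquad
\langle JF_*X,F_*Y\rangle=(s-t)\langle JX,Y\rangle.
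\]
The tangential part of $JF_*X$ is therefore $qF_*JX$, which has length $q|F_*X|$. Thus $F(\C\s P^m)$ has constant K\"ahler angle $\arccos q$, and these angles are dense in $[0,\pi/2]$.
\end{proof}

\end{document}
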